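\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\hQ}{\widehat{Q}}
\newcommand{\hl}{\widehat{\lambda}}
\newcommand{\se}{\sigma_{\varepsilon}^{2}}
\newenvironment{pf}[1][Proof]{\par\noindent\textbf{#1 :} }{\hfill$\square$\par\medskip}

\begin{document}

\title{A short proof of the prediction error expansion in functional linear regression with functional outputs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Crambes and Mas obtained an expansion, with exact constants, of the mean square prediction error of the functional PCA estimator in the model $Y=SX+\varepsilon$. We give a short proof, with the same remainder rates and the same range for the projection dimension. The bias and the variance are both expressed through the empirical resolvent on one circle centered at the origin. They become power series in a single sample mean, and one Taylor formula handles both. The original statement asks only that the eigenvalues be convex, and it is false in that generality. The spectral conditions used here are necessary as well as sufficient, and all the examples of the original paper satisfy them.
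\end{abstract}

\section{Introduction}

\subsection{The model}

A common way of predicting one random curve from another is to regress it on the first few principal components of the input. These components are themselves estimated from the sample. Crambes and Mas (2009), cited below as CM, showed that this costs nothing to first order: the prediction error is a variance $\se k/n$ plus the bias one would have if the components were known. This note gives a simpler proof of their result. All references to CM are to the arXiv text.

Let $H$ be a real separable Hilbert space of infinite dimension, for instance $L^2([0,1])$. We observe $n$ independent copies $(X_i,Y_i)$ of a centered, square integrable pair in $H\times H$ such that
\[
Y=SX+\varepsilon,\qquad \E(\varepsilon\,|\,X)=0,
\]
where $S$ is an unknown linear operator. The target is $S(X_{n+1})$, for a new independent input $X_{n+1}$.

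We write $f\otimes g=\langle g,\cdot\rangle f$, and $\|\cdot\|_p$ for the Schatten norm. Thus $p=1,2,\infty$ give the trace, Hilbert--Schmidt and operator norms.

\subsection{Estimation and regularization}

Set
\[
\Gamma=\E(X\otimes X),\qquad \Gamma_n=\frac1n\sum_{i=1}^nX_i\otimes X_i,\qquad \Delta_n=\frac1n\sum_{i=1}^nY_i\otimes X_i .
\]
For identifiability, $\Gamma$ is taken to be injective. Let $(\lambda_j,e_j)$ and $(\hl_j,\widehat e_j)$ be the eigenelements of $\Gamma$ and $\Gamma_n$, with eigenvalues in nonincreasing order. Given a dimension $k=k_n$, the estimator is
\[
\widehat S_n=\Delta_n\Gamma_n^\dag,\qquad \Gamma_n^\dag=\sum_{j\le k}\hl_j^{-1}\,\widehat e_j\otimes\widehat e_j .
\]
Lemma \ref{crude} shows that it is almost surely well defined for large $n$. We denote by $\Pi_k$ and $\widehat\Pi_k$ the projections on the first $k$ eigenvectors of $\Gamma$ and $\Gamma_n$, and we put $Q=I-\Pi_k$ and $\hQ=I-\widehat\Pi_k$.

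\subsection{Assumptions}\label{assumptions}

\textbf{Assumptions on $S$ and on the noise.} The operator $S$ is Hilbert--Schmidt, and $\E(\|\varepsilon\|^2\,|\,X)$ is a constant $\se$. CM use the second condition tacitly, in the proof of their Proposition 22.

\medskip\noindent
\textbf{Moment assumptions on $X$.} As in CM, $X=\sum_j\sqrt{\lambda_j}\,\xi_je_j$, where the scores $\xi_j$ are independent, centered, of variance one, and satisfy for some constant $L$
\begin{equation}\label{mom}
\E|\xi_j|^\ell\le\frac{\ell!}{2}L^{\ell-2}\qquad(j\ge1,\ \ell\ge2).
\end{equation}

\noindent
\textbf{Assumptions on the spectrum of $\Gamma$.} There are $c,C>0$ such that, for all large $j$,
\begin{align}
\lambda_j-\lambda_{j+1}&\ge c\,\lambda_j/j,\label{gap}\\
\sum\nolimits_{l>j}\lambda_l&\le C\,\lambda_j\,j\log j.\label{tail}
\end{align}
Since $1/\hl_k$ is not truncated, we also need a condition that keeps the risk finite:
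\begin{equation}\label{nondeg}
\begin{array}{l}
\text{either (a) } \lambda_j\ge\lambda_1e^{-\gamma j}\text{ for some $\gamma>0$ and all $j$,}\\[2pt]
\text{or (b) the $\xi_j$ have densities bounded by a common constant $K$.}
\end{array}
\end{equation}
The examples in CM are, up to a constant factor and with $\alpha>0$,
\[
\lambda_j=j^{-1-\alpha}(\log j)^{-\beta},\qquad \lambda_j=j^{-\beta}e^{-\alpha j},\qquad \lambda_j=j^{-1}(\log j)^{-1-\alpha}.
\]
All of them satisfy (\ref{gap}), (\ref{tail}) and (\ref{nondeg}a). Every Gaussian input satisfies (\ref{nondeg}b).

\section{Asymptotic results}

\subsection{Mean square prediction error}

The effect of estimating the principal components is measured by
\[
A_n=\E\|S\hQ\Gamma^{1/2}\|_2^2-\|SQ\Gamma^{1/2}\|_2^2,\qquad
B_n=\frac{\se}{n}\Big(\E\tr(\Gamma\Gamma_n^\dag)-k\Big).
\]

\begin{theorem}\label{main}
Grant the assumptions of Section \ref{assumptions}. Let $k=k_n\ge2$ satisfy $\lambda_k>\lambda_{k+1}$ and $(k\log k)^2/n\to0$. Then, for all large $n$ and all $S$,
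\begin{equation}\label{mse}
\E\big\|\widehat S_n(X_{n+1})-S(X_{n+1})\big\|^2=\se\frac kn+\sum_{j>k}\lambda_j\|Se_j\|^2+A_n+B_n,
\end{equation}
with
\[
|A_n|\le C\|S\|_2^2\,\frac{k^2\lambda_k}{n},\qquad |B_n|\le C\se\,\frac{k^2\log k}{n^2}.
\]
The constant $C$ depends only on the law of $X$.
\end{theorem}

This is Theorem 3 of CM, under their standing condition on the growth of $k$. By (\ref{gap}), the inequality $\lambda_k>\lambda_{k+1}$ is automatic for large $k$. If $k\to\infty$, both remainders are $o(k/n)$, because $k\lambda_k\to0$.

\subsection{Necessity of the assumptions}

Theorem \ref{main} departs from the printed statement in two ways. First, CM have $\|S\|_2$ in place of $\|S\|_2^2$, although $A_n$ is quadratic in $S$. Second, in place of (\ref{gap})--(\ref{nondeg}) they assume that $j\mapsto\lambda_j$ is eventually convex. Their proof relies on their Lemma 17, according to which convexity gives $\lambda_j-\lambda_{j+1}\ge\lambda_j/(j+1)$ and $\sum_{l\ge j}\lambda_l\le(j+1)\lambda_j$. These two inequalities are stronger than (\ref{gap}) and (\ref{tail}), but they do not follow from convexity. The next result shows that no proof can avoid these corrections.

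\begin{proposition}\label{nec}
Let $(\lambda_j)$ be eventually convex and let $\se>0$.

(i) Suppose that $X$ is Gaussian. The conclusion of Theorem \ref{main} implies (\ref{gap}) and (\ref{tail}), and it never holds with $\|S\|_2$ in place of $\|S\|_2^2$. Some convex sequences violate (\ref{gap}), and for them even the upper bound on $A_n+B_n$ fails.

(ii) If (\ref{tail}) holds and (\ref{nondeg}a) fails, there are bounded i.i.d.\ scores for which the prediction error is infinite for all $n\ge k\ge1$.
\end{proposition}

Hence, for a convex spectrum, the conclusion of Theorem \ref{main} holds for all the score distributions allowed in CM \emph{if and only if} (\ref{gap}), (\ref{tail}) and (\ref{nondeg}a) hold. Proposition \ref{nec} plays no part in the proof of the theorem.

\subsection{Comparison with existing results - Conclusion}

CM surround each of the first $k$ eigenvalues by its own circle. They must then localize $k$ empirical eigenvalues and sum over the circles, using estimates from Cardot, Mas and Sarda (2007). The bias calls for a long study of multiple series (their Proposition 20), the higher order terms for an argument that is only sketched (Lemma 21), and the variance for a separate computation (Lemma 24).

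We know of no other proof of (\ref{mse}). Wahl (2018) bounds the risk up to a constant factor, for sub-Gaussian inputs and an estimator that is set to zero when $\hl_k<\lambda_k/2$. His Assumption 2 is close to (\ref{gap})--(\ref{tail}). Hucker and Wahl (2022) and Kim et al.\ (2026) give bounds in high probability, again up to constants. Chagny, Meynaoui and Roche (2022) give nonasymptotic bounds for functional outputs. Cheng (2026) uses Cauchy's formula to approximate the conditional risk of analytic spectral filters.

Several of our ingredients are borrowed. The symmetric normalization of $\Gamma_n-\Gamma$ appears in Cardot, Mas and Sarda (2007). Wahl (2019), following Rei{\ss} and Wahl (2020), controls a whole perturbation series by one such normalized operator. Jirak and Wahl (2022) treat groups of eigenvalues in this way; our quantity $s$ and our bound on $\E Z^2$ are variants of their relative rank and moment computations. A single contour, a rectangle around the leading eigenvalues, is used by Biau and Mas (2010). Bounding a smallest singular value by distances between columns and subspaces is a device of Rudelson and Vershynin (2008). Taking expectations in a Taylor formula is the classical delta method for moments.

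The simplification comes from the choice of contour: one circle, centered at the origin, around the \emph{discarded} eigenvalues. On this circle the weighted resolvent satisfies the exact identity (\ref{key}), which bounds every term of the perturbation series with no summation over eigenvalues. The bias and the variance can then be treated together, and only their quadratic terms have to be computed. No individual empirical eigenvector is approximated. Apart from textbook facts, the only result we quote is the matrix Rosenthal inequality.

\section{Mathematical derivations}

Below, $c$ and $C$ are positive constants that depend only on the law of $X$ and are unchanged when $X$ is multiplied by a scalar. We have
\[
\widehat S_n-S=-S\hQ+\frac1n\sum_{i=1}^n\varepsilon_i\otimes\Gamma_n^\dag X_i .
\]
Given the inputs, the $\varepsilon_i$ are independent and centered. Since $\Gamma_n^\dag\Gamma_n\Gamma_n^\dag=\Gamma_n^\dag$, the prediction error equals
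\[
\E\|(\widehat S_n-S)\Gamma^{1/2}\|_2^2=\E\|S\hQ\Gamma^{1/2}\|_2^2+\frac{\se}{n}\E\tr(\Gamma\Gamma_n^\dag),
\]
which is (\ref{mse}). Moreover $\|S\hQ\Gamma^{1/2}\|_2^2=\sum_l\|\Gamma^{1/2}\hQ S^*e_l\|^2$. To bound $A_n$ and $B_n$, it is therefore enough to compute the mean of
\[
F=\|\Gamma^{1/2}\hQ v\|^2\quad\text{(bias case)}\qquad\text{or}\qquad F=\tr(\Gamma\Gamma_n^\dag)\quad\text{(variance case)}.
\]
Here $v$ is a fixed unit vector, and all estimates will be uniform in $v$.

\subsection{Preliminary material}

Put
\[
\mu=\frac{\lambda_k+\lambda_{k+1}}2,\qquad w_j=\frac{\lambda_j}{|\lambda_j-\mu|},\qquad s=\sum_jw_j,\qquad \tau^2=\sum_jw_j^2 .
\]
Note that $k\le s<\infty$ and $\tau\ge1$. Assumptions (\ref{gap}) and (\ref{tail}) are used only in the next lemma.

\begin{lemma}\label{weights}
In the setting of Theorem \ref{main}, we have $s\le Ck\log k$, $\tau\le Ck$, and
\begin{equation}\label{regime}
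(s^2+s\tau\log n)/n\to0 .
\end{equation}
\end{lemma}

\begin{pf}
For the first two bounds we may take $k$ large. Let (\ref{gap}) hold from $j_0$ on. Summing it gives $\lambda_i-\lambda_j\ge c(j-i)\lambda_j/j$ for $j_0\le i<j$. Hence
\[
\frac{\lambda_i}{\lambda_i-\lambda_j}\le\frac{Cj}{j-i}\qquad(i<j,\ j>j_0),
\]
the left side being bounded when $i<j_0$. Now $2|\lambda_j-\mu|$ is at least $\lambda_j-\lambda_{k+1}$ for $j\le k$, and at least $\lambda_k-\lambda_j$ for $j>k$. So $w_j\le Ck/|j-k-\frac12|$ for $j\le2k$, and $w_j\le C\lambda_j/\lambda_k\le C$ for $j>2k$. Summing and using (\ref{tail}) bounds $s$ and $\tau$. Finally $k^2\log k\log n/n\to0$: this is clear when $k\le n^{1/4}$, and otherwise $\log n\le4\log k$.
\end{pf}

From here to the end of Proposition \ref{second}, the conditions on $X$ and $k$ are only (\ref{mom}), (\ref{nondeg}), $\lambda_k>\lambda_{k+1}$ and (\ref{regime}). In particular $k^2/n\to0$. Dividing $X$ by $\sqrt\mu$ changes neither the scores nor $w_j$, $\hQ$, $\Gamma\Gamma_n^\dag$, so \emph{we take $\mu=1$}. Set
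\[
G=\Gamma_n-\Gamma,\qquad D=|\Gamma-I|,\qquad W=D^{-1/2}GD^{-1/2}.
\]
The operator $D$ is bounded and has a bounded inverse.

Let $\M$ denote the average over the unit circle $|z|=1$. For $x\ge0$, $x\ne1$, the geometric series gives
\begin{equation}\label{scalar}
\M\Big[\frac z{z-x}\Big]=\mathbf 1_{x<1},\qquad \M\Big[\frac1{z-x}\Big]=-\frac{\mathbf 1_{x>1}}x,\qquad \M\Big[\frac1{|z-x|^2}\Big]=\frac1{|x^2-1|},
\end{equation}
where the second average is $0$ at $x=0$. Write $R=(zI-\Gamma)^{-1}$, on the complexification of $H$. The inequality $|z-x|\ge|1-x|$ and the third formula show that
\begin{equation}\label{key}
\|DR\|_\infty\le1,\qquad \M[R^*DR]=(I+\Gamma)^{-1}.
\end{equation}
Define the real operators $Q_m=\M[zR(GR)^m]$, so that $Q_0=Q$, and put
\[
\begin{array}{ll}
F_m=\sum_{i+j=m}\langle\Gamma Q_iv,Q_jv\rangle\quad(m\ge0)&\text{in the bias case,}\\[4pt]
F_0=k,\quad F_m=\M\big[\tr\big((GR)^m\big)\big]\quad(m\ge1)&\text{in the variance case.}
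\end{array}
\]
Substituting $G=D^{1/2}WD^{1/2}$ makes $F_m=F_m(W)$ a homogeneous polynomial of degree $m$ in $W$, with nonrandom coefficients.

\begin{lemma}\label{series}
For $m\ge1$ and any self-adjoint trace class $W$, we have $|F_m(W)|\le(m+1)\|W\|_m^m$. On the event $\|W\|_\infty<1$, we have $F=\sum_{m\ge0}F_m(W)$.
\end{lemma}

\begin{pf}
We have $(GR)^m=D^{1/2}(WDR)^mD^{-1/2}$. In the variance case, H\"older's inequality gives $|F_m|\le\|W\|_m^m$. In the bias case, write $R(GR)^m=RD^{1/2}\,W(DRW)^{m-1}\,D^{1/2}R$. For a unit vector $u$, the Cauchy--Schwarz inequality and (\ref{key}) give
\[
|\langle\Gamma^{1/2}Q_mv,u\rangle|\le\|W\|_\infty^m\,\M\big[\|D^{1/2}Rv\|^2\big]^{1/2}\,\M\big[\|D^{1/2}R^*\Gamma^{1/2}u\|^2\big]^{1/2}\le\|W\|_\infty^m .
\]
Since also $\|\Gamma^{1/2}Q_0v\|\le1$, we get $|F_m|\le(m+1)\|W\|_\infty^m$.

Suppose that $\|W\|_\infty<1$. The quadratic form of $\Gamma_n-I=D^{1/2}(\Pi_k-Q+W)D^{1/2}$ is then positive definite on the range of $\Pi_k$ and negative definite on the range of $Q$. By the min-max principle, $\hl_k>1>\hl_{k+1}$. So (\ref{scalar}) gives $\hQ=\M[z\widehat R]$ and $\Gamma_n^\dag=-\M[\widehat R]$, where
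\[
\widehat R=(zI-\Gamma_n)^{-1}=\sum_{m\ge0}R(GR)^m
\]
and the series converges uniformly in $z$. Thus $\hQ=\sum_mQ_m$, which settles the bias case. For the variance, $\tr(\Gamma\Gamma_n^\dag)=k-\tr(G\Gamma_n^\dag)=k+\M[\tr(G\widehat R)]$.
\end{pf}

The operator $W$ is the mean of $n$ independent copies of
\[
Z=U\otimes U-\E(U\otimes U),\qquad U=\sum_j\sqrt{w_j}\,\xi_je_j .
\]
Since $\|Z\|_1\le\sum_jw_j(\xi_j^2+1)$, Minkowski's inequality and (\ref{mom}) give
\begin{equation}\label{Zmom}
(\E\|Z\|_1^p)^{1/p}\le Cp^2s\qquad(p\ge1).
\end{equation}

We use Rosenthal's inequality in the following form (Junge and Zeng (2013), Theorem 0.4; see Mackey et al.\ (2014) for an elementary approach). If $Z_1,\dots,Z_n$ are independent centered self-adjoint random matrices and $p\ge4$, then
\[
\Big(\E\Big\|\sum_iZ_i\Big\|_p^p\Big)^{1/p}\le C_0\sqrt p\,\Big\|\sum_i\E Z_i^2\Big\|_{p/2}^{1/2}+C_0\,p\Big(\sum_i\E\|Z_i\|_p^p\Big)^{1/p}.
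\]
The constant $C_0$ is absolute. The inequality therefore extends to operators, by compressing to $\mathrm{span}(e_1,\dots,e_d)$ and letting $d\to\infty$.

\begin{lemma}\label{conc}
We have $\E\|W\|_4^4=o(\tau^2/n)$, and $\PP(\|W\|_\infty>1/2)=o(n^{-m})$ for every fixed $m$.
\end{lemma}

\begin{pf}
We have $\E Z^2\le\E(\|U\|^2\,U\otimes U)$. By independence of the scores, the latter operator is diagonal, with entries at most $Csw_j$. Hence $\|\E Z^2\|_{p/2}\le\|\E Z^2\|_2\le Cs\tau$, and
\[
(\E\|W\|_p^p)^{1/p}\le C\sqrt{ps\tau/n}+Cp^3s\,n^{1/p-1}.
\]
For $p=4$ this gives $\E\|W\|_4^4\le C(s^2\tau^2/n^2+s^4/n^3)=o(\tau^2/n)$. For $p=4\lceil\log n\rceil$ the right side tends to zero by (\ref{regime}), and Markov's inequality gives the second claim.
\end{pf}

On the rare event $\|W\|_\infty>1/2$, any polynomial bound will thus suffice. Such a bound is the only purpose of (\ref{nondeg}).

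\begin{lemma}\label{crude}
For large $n$, we have $\hl_k>0$ almost surely and $\E F^2\le n^C$.
\end{lemma}

\begin{pf}
For $r\ge1$, let $\Xi_r$ be the $n\times k$ matrix of the sample scores with indices $(r-1)k<j\le rk$, and let $g_r$ be the smallest eigenvalue of $\Xi_r^\top\Xi_r/n$. The $g_r$ are independent. On the span of the corresponding $e_j$ we have $\langle\Gamma_nu,u\rangle\ge g_r\langle\Gamma u,u\rangle$, so $\hl_k\ge g_r\lambda_{rk}$.

Put $g=\min(g_1,1)$ and $T=\tr(Q\Gamma_nQ)$. Then $\hl_k\ge g$ and $\hl_{k+1}\le T$. Also $\E T^4\le Cs^4$, since $\lambda_j\le w_j$ for $j>k$. If $g>0$, every unit vector $u$ satisfies
\[
\langle\Gamma u,u\rangle\le1+g^{-1}\|\Gamma_n^{1/2}(u-Qu)\|^2\le1+2g^{-1}\big(\langle\Gamma_nu,u\rangle+T\big).
\]
Applying this in the range of $\hQ$, or to $\widehat e_1,\dots,\widehat e_k$, gives in both cases
\begin{equation}\label{Fg}
F\le4k(1+T)/g^2 .
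\end{equation}

Let $\phi(t)$ be the supremum of $\PP(|\zeta|\le t)$ over all unit-variance linear combinations $\zeta$ of $k$ independent copies of one score. We claim that
\begin{equation}\label{small}
\PP\big(g_r<t^2/(nk)\big)\le k\,\phi(t)^{\lfloor n/k\rfloor}.
\end{equation}
On this event $\|\Xi_rx\|<t/\sqrt k$ for some unit vector $x$. One coordinate of $x$ has modulus at least $1/\sqrt k$, so one column of $\Xi_r$ is within distance $t$ of the span of the others. Fix a column and condition on the other $k-1$. Take $\lfloor n/k\rfloor$ disjoint sets of $k$ rows. Each set supports a unit vector orthogonal to those $k-1$ columns. The inner products of these vectors with the fixed column are conditionally independent, and all have modulus at most $t$ if that column is within $t$ of the span. A union bound proves (\ref{small}).

Under (\ref{nondeg}b), $\zeta$ has a density bounded by $K\sqrt k$, so $\phi(t)\le2K\sqrt k\,t$. Once $n\ge20k$, (\ref{small}) gives $\PP(g_1<x)\le n^Cx^{10}$. Hence $\E g^{-8}\le n^C$, and (\ref{Fg}) with the Cauchy--Schwarz inequality concludes.

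Under (\ref{nondeg}a), we use $\E\zeta^4\le C$ and the Paley--Zygmund inequality to get $\phi(1/2)\le e^{-c}$. Let $N$ be the first $r$ such that $g_r\ge1/(4nk)$. Then $\PP(N\ge r)\le\delta^{r-1}$ with $\delta=ke^{-c\lfloor n/k\rfloor}$, and $\delta e^{4\gamma k}\to0$ because $k^2/n\to0$. In particular $N<\infty$ and $\hl_k>0$ almost surely. The event $N=1$ is covered by (\ref{Fg}). If $N=r\ge2$, then $\lambda_1\le\lambda_1/\lambda_{rk}\le e^{\gamma rk}$, so $F\le\lambda_1+k\lambda_1/\hl_k\le5nk^2e^{\gamma rk}$. Therefore
\[
\E\big(F^2\mathbf 1_{N\ge2}\big)\le25n^2k^4\sum_{r\ge2}\big(\delta e^{4\gamma k}\big)^{r-1}\le n^C .
\]
\end{pf}

\subsection{Proofs of the main results}

We first identify the leading terms of $A_n$ and $B_n$. Set
\begin{gather*}
a_i=\sum_{j>k}\frac{\lambda_i\lambda_j^2}{(\lambda_i-\lambda_j)^2}\quad(i\le k),\qquad
a_j=\sum_{i\le k}\frac{\lambda_i\lambda_j(\lambda_i-2\lambda_j)}{(\lambda_i-\lambda_j)^2}\quad(j>k),\\
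b_k=k^2+\sum_{i\le k}(\E\xi_i^4-2)-2\sum_{i\le k<j}\frac{\lambda_j}{\lambda_i-\lambda_j}.
\end{gather*}

\begin{proposition}\label{second}
Uniformly in $S$,
\[
nA_n=\sum_ja_j\|Se_j\|^2+\lambda_k\|S\|_2^2\;o(s+\tau^2),\qquad n^2B_n=\se\big(b_k+o(s+\tau^2)\big).
\]
\end{proposition}

\begin{pf}
Both formulas are homogeneous in the scale of $X$, so we keep $\mu=1<\lambda_k$. Let $\rho=F-\sum_{m\le3}F_m(W)$. When $\|W\|_\infty\le1/2$, Lemma \ref{series} gives
\[
|\rho|\le\|W\|_4^4\sum_{m\ge4}(m+1)2^{4-m}=12\|W\|_4^4 .
\]
Also $\E\rho^2\le n^C$, by Lemmas \ref{series} and \ref{crude} and by (\ref{Zmom}). Hence, by Lemma \ref{conc},
\[
\E|\rho|\le12\,\E\|W\|_4^4+n^C\,\PP(\|W\|_\infty>1/2)^{1/2}=o(\tau^2/n).
\]
Since $W$ is a mean of independent centered terms, $\E F_1(W)=0$. For the same reason, only the $n$ diagonal terms of the cubic form can have a nonzero mean. So $\E F_3(W)=n^{-2}\E F_3(Z)$, which is $O(s^3/n^2)=o(s/n)$ by (\ref{Zmom}). Thus
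\begin{equation}\label{taylor}
\E F=F_0+\E F_2(W)+o\big((s+\tau^2)/n\big).
\end{equation}

It remains to compute $\E F_2$. The entries $G_{ij}=\langle Ge_i,e_j\rangle$, $i\le j$, are uncorrelated. Their variance is $\lambda_i\lambda_j/n$ if $i<j$, and $\lambda_i^2(\E\xi_i^4-1)/n$ if $i=j$. Put $R_j=(z-\lambda_j)^{-1}$. For $i\le k<j$, the residue theorem gives
\[
\M[R_iR_j]=\frac{-1}{\lambda_i(\lambda_i-\lambda_j)},\qquad \M[zR_iR_j]=\frac{-1}{\lambda_i-\lambda_j},\qquad \M[zR_iR_j^2]=\frac{-1}{(\lambda_i-\lambda_j)^2}.
\]
For $i,j\le k$ these averages are $1/(\lambda_i\lambda_j)$, $0$ and $0$. For $i,j>k$ all three vanish.

In the variance case, $\E F_2=\sum_{i,j}\E G_{ij}^2\,\M[R_iR_j]=b_k/n$. In the bias case, write $v_j=\langle v,e_j\rangle$. The operator $\E Q_2$ is diagonal, and
\begin{align*}
\E F_2&=\E\|\Gamma^{1/2}Q_1v\|^2+2\langle\Gamma Qv,\E Q_2\,v\rangle\\
&=\frac1n\sum_{i\le k<j}\frac{\lambda_i\lambda_j}{(\lambda_i-\lambda_j)^2}\big(\lambda_jv_i^2+\lambda_iv_j^2-2\lambda_jv_j^2\big)=\frac1n\sum_ja_jv_j^2 .
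\end{align*}
Insert these values in (\ref{taylor}). For $A_n$, take $v=S^*e_l/\|S^*e_l\|$, multiply by $\|S^*e_l\|^2$, and sum over the $l$ with $S^*e_l\ne0$.
\end{pf}

\begin{pf}[Proof of Theorem \ref{main}]
Let $i\le k<j$. Then $\lambda_i/(\lambda_i-\lambda_j)\le w_i$ and $\lambda_j/(\lambda_i-\lambda_j)\le w_j$. Since $x\mapsto x/(x-\lambda_j)^2$ decreases for $x>\lambda_j$, we have $0\le a_i\le a_k\le\lambda_k\tau^2$. Since $|\lambda_i-2\lambda_j|\le\lambda_i$, we have $|a_j|\le\lambda_k\tau^2$. Finally $|b_k|\le Ck^2+2ks$. By Lemma \ref{weights}, Proposition \ref{second} applies with $s\le Ck\log k$ and $\tau\le Ck$, and both bounds follow.
\end{pf}

\begin{pf}[Proof of Proposition \ref{nec}]
(i) A positive convex sequence tending to zero is strictly decreasing. So Proposition \ref{second} applies to every large fixed $k$, as $n\to\infty$. For $S=t\,e_k\otimes e_k$ it gives
\[
n(A_n+B_n)\to t^2a_k\ge t^2\lambda_k\Big(\frac{\lambda_{k+1}}{\lambda_k-\lambda_{k+1}}\Big)^2,\qquad n^2B_n\to\se b_k .
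\]
Letting $t\to\infty$ rules out a bound that is linear in $\|S\|_2$. For $t=1$, the upper bound on $A_n+B_n$ forces $\lambda_{k+1}\le Ck(\lambda_k-\lambda_{k+1})$, which gives (\ref{gap}).

The bound on $|B_n|$ forces $\sum_{i\le k<j}\lambda_j/\lambda_i\le Ck^2\log k$. Take $k=2m$ and keep only the indices $i>m$. This gives $\sum_{j>2m}\lambda_j\le C\lambda_m\,m\log m$. Adding $\sum_{m<j\le2m}\lambda_j\le m\lambda_m$ yields (\ref{tail}). Requiring $k_n\to\infty$ would change nothing, since $k_n$ may run as slowly as we wish through any offending values of $k$.

The sequence $\lambda_j=\sum_{l\ge1}(l!)^{-2}(1-j/l!)_+$ is positive, convex and summable. At $j=m!$ only the terms $l>m$ are nonzero. From $j$ to $j+1$, each of them loses a fraction $1/(l!-j)\le1/(mj)$ of its value. So $\lambda_j-\lambda_{j+1}\le\lambda_j/(mj)$, and (\ref{gap}) fails.

(ii) Let each score be $0$ with probability $1/2$, and uniform on $[-\sqrt6,\sqrt6]$ otherwise. Fix $n\ge k$; constants may now depend on $n$ and $k$. For large $m$, put $t=(\sum_{j>m}\lambda_j)^{1/8}$. Write $\xi_{ij}$ for the $j$-th score of $X_i$. Consider the event that $\xi_{jj}\in[1,2]$ for $j<k$, that $\xi_{kk}\in[t,2t]$, and that all other $\xi_{ij}$ with $i\le n$, $j\le m$ vanish. Its probability is at least $c2^{-nm}t$.

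On this event $\|\Gamma_n-\Gamma^0\|_\infty\le Ct^4$, where $\Gamma^0=n^{-1}\sum_{j\le k}\lambda_j\xi_{jj}^2\,e_j\otimes e_j$ has rank $k$. Moreover $\Gamma^0e_k=\theta e_k$, with $\theta=\langle\Gamma_ne_k,e_k\rangle\asymp t^2$. Hence $\theta\|\hQ e_k\|\le\hl_{k+1}+Ct^4\le Ct^4$, and $\|\widehat\Pi_ke_k\|\ge1/2$ for large $m$. By the Cauchy--Schwarz inequality,
\[
\tr(\Gamma\Gamma_n^\dag)\ge\lambda_k\langle\Gamma_n^\dag e_k,e_k\rangle\ge\lambda_k\|\widehat\Pi_ke_k\|^4/\theta\ge ct^{-2}.
\]
So $\E\tr(\Gamma\Gamma_n^\dag)\ge c2^{-nm}/t\ge c2^{-nm}(\lambda_m\,m\log m)^{-1/8}$, by (\ref{tail}). The failure of (\ref{nondeg}a) means that $\liminf m^{-1}\log\lambda_m=-\infty$, so this lower bound is unbounded in $m$.
\end{pf}

\begin{thebibliography}{99}

\bibitem{BM} Biau, G. and Mas, A. (2010). PCA-kernel estimation. arXiv:1003.5089.

\bibitem{CMS} Cardot, H., Mas, A. and Sarda, P. (2007). CLT in functional linear regression models. \emph{Probab. Theory Related Fields} \textbf{138}, 325--361.

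\bibitem{CMR} Chagny, G., Meynaoui, A. and Roche, A. (2022). Adaptive nonparametric estimation in the functional linear model with functional output. arXiv:2203.00518.

\bibitem{Ch} Cheng, C. (2026). Dimension-free spectral laws and the risk of spectral filters. arXiv:2611.21254.

\bibitem{CM} Crambes, C. and Mas, A. (2009). Asymptotics of prediction in functional linear regression with functional outputs. arXiv:0910.3070. Published in \emph{Bernoulli} \textbf{19} (2013).

\bibitem{HW} Hucker, L. and Wahl, M. (2022). A note on the prediction error of principal component regression in high dimensions. arXiv:2212.04959.

\bibitem{JW} Jirak, M. and Wahl, M. (2022). Quantitative limit theorems and bootstrap approximations for empirical spectral projectors. arXiv:2208.12871.

\bibitem{JZ} Junge, M. and Zeng, Q. (2013). Noncommutative Bennett and Rosenthal inequalities. \emph{Ann. Probab.} \textbf{41}, 4287--4316.

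\bibitem{Kim} Kim, J., Fu, H., Bartlett, P., Lee, J. D. and Wu, J. (2026). Principal component regression dominates all monotone spectral filters for linear regression. arXiv:2609.39440.

\bibitem{MJ} Mackey, L., Jordan, M. I., Chen, R. Y., Farrell, B. and Tropp, J. A. (2014). Matrix concentration inequalities via the method of exchangeable pairs. \emph{Ann. Probab.} \textbf{42}, 906--945.

\bibitem{RW} Rei{\ss}, M. and Wahl, M. (2020). Nonasymptotic upper bounds for the reconstruction error of PCA. \emph{Ann. Statist.} \textbf{48}, 1098--1123.

\bibitem{RV} Rudelson, M. and Vershynin, R. (2008). The Littlewood--Offord problem and invertibility of random matrices. \emph{Adv. Math.} \textbf{218}, 600--633.

\bibitem{W18} Wahl, M. (2018). A note on the prediction error of principal component regression. arXiv:1811.02998.

\bibitem{W19} Wahl, M. (2019). On the perturbation series for eigenvalues and eigenprojections. arXiv:1910.08460.

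\end{thebibliography}

\end{document}
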